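\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\Tv}{\mathsf{Tv}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ord}{ord}

\title{Counting sums of two powers by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short way to count binary forms of the shape $f^a+g^b$. Two classical numbers lie behind the problem:
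\begin{enumerate}
\item[(I)] (Clebsch \cite{Clebsch}) Up to roots of unity, a general sextic has $40$ presentations as $f^3+g^2$.
\item[(II)] (Zariski \cite{Zariski}, Vakil \cite{Vakil}) In degree $12$, the forms $f^3+g^2$ sweep out a hypersurface of degree $3762$.
\end{enumerate}

Let $f$ and $g$ have degrees $m$ and $n$, with $am=bn$. Patel \cite{Patel} reduced the general count to finding the class in $\P^m\times\P^n\times\P^{m+n-2}$ of the {\sl variety of first transvectants} $\Tv_{m,n}$, the normalized graph closure of $(f,g)\mapsto\{f,g\}=f_xg_y-f_yg_x$. His main theorem \cite[Theorem 4.7]{Patel} gives formulas for this class when $\gcd(m,n)$ is $1$ or $2$.

We compute the class for all $m$ and $n$ by one argument (Theorem \ref{thm:class}), and deduce a closed formula for the count (Corollary \ref{cor:count}). For $\gcd(m,n)=1$ the class is Patel's. For $\gcd(m,n)=2$ {\sl the statement in \cite{Patel} is false in general, and what we prove is its corrected form}: the coefficient $2^{m-2}$ appearing there, for $m\le n$, has to be replaced by
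\[
\left(\frac{(m/2+n/2-1)!}{(m/2)!\,(n/2)!}\right)^{2}.
\]
The two agree only when $m=2$ or $(m,n)=(4,6)$, the latter being example (II). In particular, the count for $f^5+g^2$ in degree $20$ is $619782$ rather than $626327$. Remark \ref{rem:counterexample} confirms the discrepancy by a calculation independent of our proof.

The idea is that $\{f,g\}/fg$ is a logarithmic derivative, so its residues are integers. We pair the graph closure with a basis of cycles on which some residue is nonzero. Integrality forces these cycles to miss everything lying over the base locus. We then perturb the residues by a small irrational number, which pins all roots of $f$ and $g$ to prescribed points, and what remains is a count of words. The base scheme is never examined, so the blow-up and tangent cone analysis of \cite{Patel} is not needed. The torus localization and equivariant resolution in Patel's reduction are replaced by an exact sequence.

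The variety $\Tv_{m,n}$, the statement of Proposition \ref{prop:reduction}, and the use of the Wronskian of a pencil in its proof are due to Patel. Our other ingredients also have precedents. Fantechi, G\"ottsche and van Straten \cite{FGS} applied the weighted B\'ezout theorem to $nf'g=mfg'$ for coprime $m,n$, and our multiplicity calculation is of the same kind. Corrections indexed by vanishing sums of residues occur in the counts of Sugiyama \cite{Sugiyama}, Gendron--Tahar \cite{GT} and Chen--Prado \cite{CP}. Lemma \ref{lem:residue} is an elementary relative of the global residue condition of \cite{BCGGM}, which Chen and Prado likewise use to keep an intersection away from a boundary. We do not rely on the results of any of these papers.

The last section contains some numerical values and two questions.

\section{Preliminaries}

\subsection{Conventions and notation}
Our results hold over every algebraically closed field of characteristic $0$. They concern intersection numbers on varieties defined over $\mathbb{Q}$, which do not change under field extension, so we work over $\CC$.

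Let $S_j$ be the space of binary forms of degree $j$, and $\P S_j$ the space of lines in it. Setting $(x,y)=(t,1)$ identifies $S_j$ with the polynomials in $t$ of degree at most $j$. Fix positive integers $m,n$ and put
\[
N=m+n,\qquad r=\gcd(m,n),\qquad \mu=m/r,\qquad \nu=n/r,\qquad X=\P S_m\times\P S_n .
\]
For nonzero $f\in S_m$ and $g\in S_n$, Euler's identity gives
\begin{equation}\label{eq:log}
\frac{\{f,g\}}{fg}=n\frac{f'}{f}-m\frac{g'}{g}.
\end{equation}
The three hyperplane classes on $X\times\P S_{N-2}$ are $\zeta_1,\zeta_2,\zeta_3$, and we set
\[
\xi=\zeta_3-\zeta_1-\zeta_2 .
\]

\subsection{Counting zeros of a section}
Let $\sigma$ be a holomorphic section of a vector bundle on a complex manifold, with rank equal to the dimension. If the zero set of $\sigma$ is compact, possibly of positive dimension, then $\sigma$ has an intersection number $\#\sigma$ with the zero section. We use three standard facts; see \cite[Chapter 5]{Hirsch} for the first and \cite[\S5 and \S12]{AGV} for the others.
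\begin{enumerate}
\item[(Z1)] The number $\#\sigma$ is constant along a homotopy of sections whose zeros stay in a fixed compact set.
\item[(Z2)] If $\sigma$ has finitely many zeros, then $\#\sigma$ is the sum of their multiplicities. The multiplicity is the dimension of the local ring modulo the components of $\sigma$.
\item[(Z3)] (Weighted B\'ezout.) If $e$ weighted homogeneous polynomials of degrees $d_1,\dots,d_e$, in $e$ variables of positive weights $w_1,\dots,w_e$, have an isolated zero at the origin, then its multiplicity is $\prod d_s/\prod w_s$.
\end{enumerate}

\section{The variety of first transvectants}

Let $\Gamma^\circ\subset X\times\P S_{N-2}$ be the graph of $(f,g)\mapsto\{f,g\}$ over the open set where $\{f,g\}\neq0$, and let $\Gamma$ be its closure. By definition $\beta:\Tv_{m,n}\to X\times\P S_{N-2}$ is the normalization of $\Gamma$, so $\beta_*[\Tv_{m,n}]=[\Gamma]$. The next lemma is all we need to know about the boundary of the graph.

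\begin{lemma}\label{lem:residue}
If $(f,g,w)\in\Gamma\smallsetminus\Gamma^\circ$, then $w/fg$ has residue zero at every $p\in\CC$.
\end{lemma}

\begin{proof}
Choose sequences $f_\kappa\to f$ and $g_\kappa\to g$, and scalars $c_\kappa$, with $c_\kappa\{f_\kappa,g_\kappa\}\to w$. Since $\{f,g\}=0$ and $w\ne0$, we have $|c_\kappa|\to\infty$. Integrating around a small circle centered at $p$ shows that the residue is $\lim c_\kappa I_\kappa$, where
\[
I_\kappa=\frac{1}{2\pi\sqrt{-1}}\oint\frac{\{f_\kappa,g_\kappa\}}{f_\kappa g_\kappa}\,dt .
\]
By \eqref{eq:log}, $I_\kappa$ is an integer. As the limit is finite, $I_\kappa=0$ for all large $\kappa$.
\end{proof}

We now explain how $\Gamma$ counts sums of powers; this is not used in the proof of Theorem \ref{thm:class}. Suppose $am=bn=d$. Let $D$ be the number of pairs $(f,g)\in X$ for which $f^a$ and $g^b$ span a line meeting a given general linear subspace of codimension $N+1$ in $\P S_d$ (empty if $d\le N$). If the locus of forms $f^a+g^b$ has the expected dimension $N+1$, then $D$ is its degree times the number of pairs whose line passes through a general point of it. Otherwise $D=0$. Both (I) and (II) are values of $D$.

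\begin{proposition}[{\cite[Corollary 4.6]{Patel}}]\label{prop:reduction}
We have $D=\int_\Gamma\gamma$, where $\gamma=\sum_{p+q=N}(a\zeta_1)^p(b\zeta_2+\xi)^q$.
\end{proposition}

\begin{proof}
Let $\widetilde\Gamma\subset\Gamma\times\Gr(2,S_d)$ be the graph closure of $(f,g,w)\mapsto\langle f^a,g^b\rangle$. It maps birationally onto $\Gamma$ and carries a tautological rank $2$ bundle $\cS$. Containing $f^a$ is a closed condition on a pencil, so $\O(-a,0,0)$ is a subbundle of $\cS$.

The map $\det\cS\to S_{2d-2}\otimes\O$ given by $u\wedge v\mapsto\{u,v\}$ is injective on every fiber, because $u/v$ is not constant. Since $\{f^a,g^b\}=ab\,f^{a-1}g^{b-1}\{f,g\}$, its image is the line spanned by $f^{a-1}g^{b-1}w$ on a dense open set, hence everywhere. Thus $\det\cS\cong\O(1-a,1-b,-1)$, and there is an exact sequence
\[
0\to\O(-a,0,0)\to\cS\to\O(1,1-b,-1)\to0 .
\]
So $\gamma$ is the degree $N$ part of the Segre class $1/c(\cS)$. Its integral equals $\int_{\P\cS}H^{N+1}$, where $H$ is the hyperplane class of $\P S_d$, and this is $D$ by Bertini's theorem.
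\end{proof}

\section{Enumerative geometry of $\Tv_{m,n}$}

\subsection{A basis of test cycles}\label{sec:test}
The group $\CH^{N-2}(X\times\P S_{N-2})$, which contains $[\Gamma]$, is spanned by the monomials
\[
\zeta_1^i\zeta_2^j\xi^k,\qquad i+j+k=N-2,\quad i\le m,\quad j\le n .
\]
Fix one of them, and put $\ell=k+2=(m-i)+(n-j)$. Choose distinct points $t_1,\dots,t_\ell\in\CC$ and set
\[
f_0=\prod_{s\le m-i}(t-t_s),\qquad g_0=\prod_{s>m-i}(t-t_s),\qquad P=f_0g_0 .
\]
Let $X'\cong\P^i\times\P^j$ be the set of $(f,g)\in X$ with $f_0\mid f$ and $g_0\mid g$. Our test cycle is
\[
T=\bigl\{(f,\ g,\ R\cdot fg/P)\ :\ (f,g)\in X',\ R\in\P S_k\bigr\}\cong\P^i\times\P^j\times\P^k .
\]
The last coordinate is trilinear in $(f,g,R)$, so $\zeta_1,\zeta_2,\xi$ restrict to the three hyperplane classes of $T$. Hence $T$ pairs to $1$ with the chosen monomial and to $0$ with the others. The monomials therefore form a basis, and the coefficient of $\zeta_1^i\zeta_2^j\xi^k$ in $[\Gamma]$ is $\Gamma\cdot T$.

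\begin{lemma}\label{lem:test}
We have $\Gamma\cdot T=\#\sigma_0$, where $\sigma_0=\{f,g\}-R\cdot fg/P$ is regarded as a section of $S_{N-2}\otimes\O(1,1)$ on the $(N-1)$-dimensional manifold $X'\times(S_k\smallsetminus0)$.
\end{lemma}

\begin{proof}
At a point $(f,g,w)$ of $T$ we have $w/fg=R/P$. This function has a nonzero residue, since $R\ne0$ and $P$ has $\ell>\deg R$ simple roots. By Lemma \ref{lem:residue}, the compact set $\Gamma\cap T$ lies in $\Gamma^\circ$.

Remove the zero section from the total space of $S_{N-2}\otimes\O(1,1)$ over $X$. What is left is a $\CC^*$-bundle $\pi$ over $X\times\P S_{N-2}$. In it, the equation $w=\{f,g\}$ cuts out a submanifold $\Sigma$ transversally, and $\pi$ maps $\Sigma$ isomorphically onto $\Gamma^\circ$. The projection formula gives $\Gamma\cdot T=\Sigma\cdot\pi^{-1}(T)$. Finally, $\pi^{-1}(T)=X'\times(S_k\smallsetminus0)$, and the equation of $\Sigma$ restricts there to $\sigma_0=0$.
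\end{proof}

\subsection{Computing $\beta_*[\Tv_{m,n}]$}
For $1\le\ell\le r$ define
\[
e_\ell=\sum_{\substack{r_1+\dots+r_\ell=r\\ r_s\ge1}}\ \prod_{s=1}^{\ell}\frac{1}{\mu+\nu}\binom{r_s(\mu+\nu)}{r_s\mu},
\qquad
\Lambda_\ell=\sum_{p+q=\ell}\mu^p\nu^q\,\zeta_1^{m-p}\zeta_2^{n-q}.
\]
We write $[\ \cdot\ ]_{N-2}$ for the part of degree $N-2$ of a power series.

\begin{theorem}\label{thm:class}
For all positive integers $m$ and $n$,
\begin{equation}\label{eq:class}
\beta_*[\Tv_{m,n}]=\left[\frac{(1+\zeta_1+\zeta_2)^{N-1}}{1+\zeta_1+\zeta_2-\zeta_3}\right]_{N-2}-\ \sum_{\ell=2}^{r}e_\ell\,\Lambda_\ell\,\xi^{\ell-2}.
\end{equation}
In particular:
\begin{enumerate}
\item If $\gcd(m,n)=1$, nothing is subtracted.
\item If $\gcd(m,n)=2$, so that $\mu=m/2$ and $\nu=n/2$, the class subtracted is
\[
\left(\frac{(\mu+\nu-1)!}{\mu!\,\nu!}\right)^{2}\left(\mu^2\zeta_1^{m-2}\zeta_2^{n}+\mu\nu\,\zeta_1^{m-1}\zeta_2^{n-1}+\nu^2\zeta_1^{m}\zeta_2^{n-2}\right).
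\]
\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of \S\ref{sec:test}. By Lemma \ref{lem:test}, we must show that $\#\sigma_0$ is the coefficient of $\zeta_1^i\zeta_2^j\xi^k$ on the right side of \eqref{eq:class}.

\smallskip
{\sl Step 1: Perturb.} For $0\le\tau\le1/(4m)$, consider the following equation in $(f,g,R)\in X'\times S_k$:
\begin{equation}\label{eq:perturbed}
(n+\tau)\frac{f'}{f}-m\frac{g'}{g}=\frac RP+\frac{\tau m}{t-t_1}.
\end{equation}
Multiplied by $fg$, it says that
\[
\sigma_\tau:=\sigma_0+\tau\Bigl(f'g-\frac{m\,fg}{t-t_1}\Bigr)
\]
vanishes. The expression in parentheses is a polynomial, bilinear in $(f,g)$, whose terms in $t^{N-1}$ cancel. So $\sigma_\tau$ is again a section of $S_{N-2}\otimes\O(1,1)$.

Given a solution, put $m_s=\ord_{t_s}f$ and $n_s=\ord_{t_s}g$. Call the solution {\sl balanced} if $nm_s=mn_s$ for all $s$. By \eqref{eq:perturbed}, the residue of $R/P$ at $t_s$ is within $m\tau\le1/4$ of the integer $nm_s-mn_s$. Define a norm on $S_k$ by letting $\|R\|$ be the largest absolute value of a residue of $R/P$. Then balanced solutions have $\|R\|\le m\tau\le 1/4$, and unbalanced ones have $3/4\le\|R\|\le mn+1$. In particular, at $\tau=0$ the unbalanced solutions are exactly those with $R\ne0$. Applying (Z1) on the open set $\|R\|>1/2$, we conclude that $\#\sigma_0$ counts the unbalanced zeros of $\sigma_\tau$, for every $\tau$ in our interval. From now on we fix an {\sl irrational} $\tau$.

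\smallskip
{\sl Step 2: Solve.} Taking residues in \eqref{eq:perturbed} at a point $p\in\CC$ other than the $t_s$ gives $(n+\tau)\ord_pf=m\ord_pg$, so both orders are zero. Comparing coefficients of $1/t$ at infinity gives $(n+\tau)\deg f-m\deg g=\tau m$, so $\deg f=m$ and $\deg g=n$. Therefore, up to scale,
\begin{equation}\label{eq:solutions}
f=f_0\prod_s(t-t_s)^{i_s},\qquad g=g_0\prod_s(t-t_s)^{j_s},\qquad \sum_s i_s=i,\quad\sum_s j_s=j .
\end{equation}
Conversely, by partial fractions, each such pair solves \eqref{eq:perturbed} for exactly one $R\in S_k$. So there are finitely many solutions. Note that $i_s+j_s=m_s+n_s-1$.

\smallskip
{\sl Step 3: Find the multiplicities.} Near the solution \eqref{eq:solutions}, take $f$ and $g$ monic and factor them as $\prod_{s=1}^\ell f_s$ and $\prod_{s=1}^\ell g_s$, where $f_s,g_s$ are monic with roots near $t_s$. Expand $f_s$ and $g_s$ in powers of $t-t_s$. For each $s$, the definition of $X'$ makes one of the two constant terms vanish. The other non-leading coefficients, for all $s$, are local coordinates on $X'$. Weighting each by its distance from the leading term, we get weights $1,\dots,i_s$ and $1,\dots,j_s$.

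Write the right side of \eqref{eq:perturbed} as $\sum_s c_s/(t-t_s)$. This identifies $S_k$ with the affine hyperplane $\sum c_s=\tau m$. The polynomials $f_sg_s$ are pairwise coprime, so by uniqueness of partial fractions over the local ring, $\sigma_\tau=0$ defines the same ideal as the system
\[
(n+\tau)f_s'g_s-mf_sg_s'=c_s\,\frac{f_sg_s}{t-t_s},\qquad s=1,\dots,\ell .
\]
The leading coefficients say that $c_s=(n+\tau)m_s-mn_s$, and they eliminate $R$. The remaining coefficients of the $s$-th equation, in powers of $t-t_s$, are then weighted homogeneous of degrees $1,\dots,i_s+j_s$. The solution is isolated by Step 2, so by (Z3) its multiplicity is
\[
\prod_{s=1}^\ell\frac{(i_s+j_s)!}{i_s!\,j_s!}.
\]

\smallskip
{\sl Step 4: Add.} The sum of these multiplicities over all solutions is the number of words made of $i$ copies of one letter, $j$ copies of another, and $\ell-1$ separators. This number is
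\[
\frac{(N-1)!}{i!\,j!\,(\ell-1)!},
\]
the coefficient of $\zeta_1^i\zeta_2^j\xi^k$ in $(1+\zeta_1+\zeta_2)^{N-1}/(1-\xi)$. It accounts for the first term of \eqref{eq:class}.

By Step 1 and (Z2), it remains to subtract the balanced solutions. These are given by $(m_s,n_s)=(r_s\mu,r_s\nu)$ for integers $r_s$ with sum $r$, and $r_s\ge1$ because $P\mid fg$. The $s$-th factor of the multiplicity is then
\[
\frac{\mu}{\mu+\nu}\binom{r_s(\mu+\nu)}{r_s\mu}\quad\text{if } s\le m-i,
\qquad\qquad
\frac{\nu}{\mu+\nu}\binom{r_s(\mu+\nu)}{r_s\mu}\quad\text{if } s>m-i .
\]
So the balanced solutions contribute $\mu^{m-i}\nu^{n-j}e_\ell$ if $\ell\le r$, and nothing otherwise. This is the coefficient of $\zeta_1^i\zeta_2^j\xi^k$ in the sum subtracted in \eqref{eq:class}.
\end{proof}

\begin{remark}\label{rem:compare}
Part (1) is \cite[Theorem 4.7(1)]{Patel}. Part (2) differs from \cite[Theorem 4.7(2)]{Patel} in having $e_2$ in place of $2^{m-2}$. (The exponents of the middle monomial are also transposed there, a misprint absent from the accompanying code.) Suppose $r=2$ and $m\le n$. Then
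\[
\sqrt{e_2}=\prod_{s=2}^{\mu}\frac{\nu+s-1}{s}.
\]
Each of the $\mu-1$ factors is at least $2$, with equality only when $\nu=s+1$. Hence $e_2=2^{m-2}$ if $m=2$ or $(m,n)=(4,6)$, and $e_2>2^{m-2}$ in all other cases.
\end{remark}

\begin{remark}\label{rem:counterexample}
One can see directly that the coefficient cannot be $4$ when $(m,n)=(4,10)$. Let $Y\subset X$ be the scheme $\{f,g\}=0$, supported on the surface of pairs $(q^2,q^5)$ with $q\in\P S_2$. In \cite{Patel} the coefficient arises as the multiplicity of the scheme $w\wedge\{f,g\}=0$ along $Y_{\mathrm{red}}\times\P S_{12}$. That scheme contains $Y\times\P S_{12}$, so the coefficient is at least the generic multiplicity of $Y$. For $s=1,2$ put $z_s=t-t_s$ and
\[
F_s=z_s^2+\varepsilon_s,\qquad G_s=z_s^5+\tfrac52\varepsilon_sz_s^3+\tfrac{15}{8}\varepsilon_s^2z_s .
\]
Then $5F_s'G_s-2F_sG_s'=-\tfrac{15}{4}\varepsilon_s^3$, and so
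\[
\{F_1F_2,\,G_1G_2\}=-\tfrac{15}{2}\left(\varepsilon_1^3F_2G_2+\varepsilon_2^3F_1G_1\right).
\]
Through $f=F_1F_2$, the parameters $t_1,t_2,\varepsilon_1,\varepsilon_2$ are local coordinates on $\P S_4$ near a general square. Thus $Y$ locally contains a copy of the surface $\varepsilon_1^3=\varepsilon_2^3=0$, which has multiplicity $9$.

The step that fails in \cite{Patel} is the last one. It infers that the initial forms of certain equations define a complete intersection because the equations themselves do. Without that property, the product of their degrees is only a lower bound for the multiplicity.
\end{remark}

\subsection{The count in closed form}

\begin{corollary}\label{cor:count}
Suppose $am=bn=d$, and write $[h^\ell]$ for the coefficient of $h^\ell$. Then
\[
D=a^mb^n-\sum_{\ell=1}^{r}e_\ell\cdot[h^\ell]\left(1+\frac{d-N}{r}\,h\right)^{N+1}\left(1-\frac Nr\,h\right)^{\ell-3}.
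\]
\end{corollary}

\begin{proof}
We evaluate the integral of Proposition \ref{prop:reduction} by taking the coefficient of $\zeta_3^{N-2}$ in $\gamma\cdot[\Gamma]$ and integrating over $X$. We may calculate in the ring of Laurent polynomials $\CH(X)[\zeta_3^{\pm1}]$, where $\xi$ is invertible because $\zeta_1+\zeta_2$ is nilpotent. By the binomial theorem, the first term of \eqref{eq:class} is $\bigl(\zeta_3^{N-1}-(\zeta_1+\zeta_2)^{N-1}\bigr)/\xi$, and $(\zeta_1+\zeta_2)^{N-1}=e_1\Lambda_1$. So the right side of \eqref{eq:class} equals
\[
\frac{\zeta_3^{N-1}}{\xi}-\sum_{\ell=1}^re_\ell\,\Lambda_\ell\,\xi^{\ell-2}.
\]
The coefficient of $\zeta_3^{-1}$ in $\gamma/\xi$ is $\gamma|_{\xi=0}$, so the first term contributes $a^mb^n$.

The class $\Lambda_\ell$ is the pushforward of an $\ell$-plane under the map $\P S_r\to X$, $q\mapsto(q^\mu,q^\nu)$. If $h$ is the hyperplane class of this plane, then on it $a\zeta_1=b\zeta_2=\frac dr h$ and $\xi=\zeta_3-\frac Nrh$. Summing the geometric series and using $h^{N+1}=0$ gives $\gamma=(\frac drh+\xi)^{N+1}/\xi$. Hence $\Lambda_\ell\,\xi^{\ell-2}$ contributes the coefficient of $h^\ell\zeta_3^{N-2}$ in $(\frac drh+\xi)^{N+1}\xi^{\ell-3}$. This expression is homogeneous of degree $N+\ell-2$, so we may set $\zeta_3=1$.
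\end{proof}

\section{Examples and questions}

\subsection{Examples}
Corollary \ref{cor:count} can be evaluated by hand. In each product below, the first factor is $e_\ell$.
\[
\begin{array}{c|c|l|r}
(m,n,a,b)&r&\text{formula}&D\\ \hline
(2,3,3,2)&1&72-2\cdot16&40\\
(3,5,5,3)&1&30375-7\cdot79&29822\\
(4,6,3,2)&2&5184-42\cdot21-4\cdot135&3762\\
(4,10,5,2)&2&640000-143\cdot59-9\cdot1309&619782\\
(6,9,3,2)&3&373248-1001\cdot26-168\cdot225-8\cdot560&304942
\end{array}
\]
The first three rows recover the numbers of Clebsch, Patel, and Zariski--Vakil. Replacing $9$ by $4$ in the fourth row gives the value $626327$ reported in \cite{Patel}. The last row lies outside the range treated there.

\subsection{Questions}

\begin{question}
For which $(m,n,a,b)$ does a general form $f^a+g^b$ determine the pair $(f,g)\in X$? In those cases $D$ is exactly the degree of the locus of such forms.
\end{question}

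\begin{question}
Patel asks for the degree of the locus of ternary sextics $f^3+g^2$. Our argument depends on factoring binary forms into linear ones. In more variables, is there still a basis of test cycles that avoids the boundary of the graph?
\end{question}

\end{document}
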